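# Existence, boundary and decay law of the overdamped phase in a quenched spin-orbit coupled Fermi gas

Claude

*Autonomous unpublished manuscript*

**A Zeeman quench of the two-dimensional spin-orbit coupled Fermi superfluid is not integrable, and its dynamical phases are known mainly from simulations. Here we treat the full nonlinear mean-field dynamics analytically. For weak coupling, a topological initial state and a final field above the spin-orbit energy, we find a phase boundary in closed form. On one side we prove that the order parameter decays to zero while the pairs survive, and we obtain its profile. On the other side we prove that it is amplified by a power of the inverse initial gap. The boundary has a hyperbolic branch for quenches that reverse the field. At every coupling strength, we also prove that the decay is never exponential at long times if the final field is nonzero.**

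A paired Fermi gas whose Hamiltonian is changed suddenly evolves coherently for a long time before collisions act. Its order parameter may keep oscillating, settle to a constant, or disappear. For $s$-wave pairing, the quenches leading to each outcome are known exactly [1–4], and the same holds for $p+ip$ pairing [5]. Beyond linear response, these results rest on integrability.

Spin-orbit (SO) coupling together with a Zeeman field removes integrability. Dong, Dong, Gong and Pu [6] nevertheless found all three phases numerically after a quench of the field, and reported exponential decay in the overdamped phase. Dzero, Kirmani and Yuzbashyan [7] solved quenches to zero field, where the model is integrable. Scaramazza, Smacchia and Yuzbashyan [8] extended the simulations and found a quasiperiodic phase. They also located boundaries in nonintegrable pairing models by linearizing around the late-time state, whose distribution is an input to that method. Recent work on the one-dimensional gas is again numerical [9]. To our knowledge, no phase has been shown to follow from the nonlinear equations at nonzero final field, and no boundary is known there in closed form.

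In this Article, we prove that the overdamped phase exists and determine its weak-coupling boundary from the quench parameters alone. The strategy is that of nonlinear Landau damping: a Penrose criterion followed by a bootstrap [10–12]. Two features need new estimates. The pair susceptibility has logarithmic singularities as large as the inverse coupling. In addition, the quench creates an interband coherence of order one, so that even the linearized problem is not a convolution in time.

## Results

**Model Hamiltonian.** We use the uniform mean-field model of Ref. [6], with Rashba strength $\alpha>0$, binding energy $E_b$ and Fermi energy $E_F$. We set $\hbar=1$, and $E_F=1$ wherever it is not displayed. Put $\epsilon=k^2/2m$ and $\lambda=m\alpha^2$. After a spin rotation, the time-dependent Bogoliubov–de Gennes equations read

$$i\partial_t\mathcal P=[\mathcal M,\mathcal P],\qquad \mathcal M=\begin{pmatrix}H&\Delta\sigma_x\\ \bar\Delta\sigma_x&-H\end{pmatrix},\qquad \mathcal P=\begin{pmatrix}P&B\\ B^\dagger&-P^T\end{pmatrix},\tag{1}$$

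where $H=\epsilon+\alpha k\sigma_x+h\sigma_z$ and $\mathcal P^2=1$. The matrix $(1-P)/2$ is the occupation, and $B=B^T$ is proportional to the pair amplitude. The gap and number equations are

$$G\Delta=\frac14\int\chi\,\mathrm{tr}(\sigma_xB)\,d\epsilon,\qquad G=\int\frac{\chi\,d\epsilon}{2\epsilon+E_b},\qquad \int\chi\Big(1-\frac12\mathrm{tr}P\Big)d\epsilon=2E_F.\tag{2}$$

The cutoff $\chi(\epsilon)\ge0$ is smooth, equals 1 for $\epsilon\le\Lambda/2$ and vanishes for $\epsilon\ge\Lambda$.

The initial state is $\mathcal P=\mathrm{sgn}[\mathcal M-\mathrm{diag}(\mu,-\mu)]$ at $h=h_i$, for any solution $(\mu,\Delta_i>0)$ of Eq. (2). For $t>0$ the field is $h_f\neq0$. A spin flip lets us take $h_f>0$, with $h_i$ of either sign. Define

$$R=\sqrt{h_f^2+2\lambda\epsilon},\qquad s=\sin\theta=\alpha k/R,\qquad c=\cos\theta=h_f/R.$$

Define $R_i,s_i,\theta_i$ likewise from $h_i$, and put $\delta=\theta-\theta_i$. A pair can occupy the lower band, both bands or the upper band. These three channels have frequencies

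$$\omega_a=2\epsilon+2aR,\qquad a=-,0,+.$$

Primes denote $\partial_\epsilon$. For $h_f>\lambda$, all $\omega_a'=2(1+a\lambda/R)$ are positive. We fix $\Lambda$ large enough that $\omega_-(\Lambda/2)>\omega_+(2E_F)$.

**Ground state properties.** As $E_b\to0$ we have $\Delta_i\to0$. If $|h_i|>|E_F-\lambda|$, the state is then topological, $h_i^2>\mu^2+\Delta_i^2$. It has one Fermi surface, at $\epsilon_*\to2E_F$. With $L=\ln(1/\Delta_i)$, the gap equation gives

$$G=w_iL+O(1),\qquad w_i=\frac{s_i^2}{2(1-\lambda/R_i)}\bigg|_{\epsilon_*}.\tag{3}$$

In the bands of the final Hamiltonian, the unpaired Fermi sea has Pauli factors $p^n_\pm=\pm\cos\delta$ for $\epsilon<\epsilon_*$ and $p_\pm^n=1$ for $\epsilon>\epsilon_*$. Its pair spectral density is

$$J^n(\omega)=\sum_a\chi j_a\Big|_{\omega_a(\epsilon)=\omega},\qquad j_\pm=\frac{s^2p^n_\pm}{4(1\pm\lambda/R)},\qquad j_0=\frac{c^2(p_+^n+p_-^n)}4.\tag{4}$$

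At $\omega_a^*=\omega_a(\epsilon_*)$, this function jumps upward by

$$w_\pm=\frac{s^2(1\mp\cos\delta)}{4(1\pm\lambda/R)}\bigg|_{\epsilon_*},\qquad w_0=\frac{c^2}{2}\bigg|_{\epsilon_*}.\tag{5}$$

Let $J_<=J^n(\omega_-^*-0)$ be its value just below the lowest jump.

**Dynamical phase diagram.** The hypotheses below are evaluated at $\epsilon_*=2E_F$. The two nondegeneracy conditions exclude only a set of measure zero in the $(h_i,h_f)$ plane.

**Theorem 1.** *Fix $|h_i|>|E_F-\lambda|$ and $h_f>\lambda$. Assume that $w_i,w_-,w_0,w_+$ are distinct and that $J_<\ne0$. For all sufficiently small $E_b$, the following holds.*

*(a) Overdamping. If $w_-<w_i$ or $J_<>0$, then $\Delta(t)\to0$ as $t\to\infty$, and*

$$\int_0^\infty(1+\Delta_i^2t^2)\,|\Delta(t)|^2\,dt\le C\Delta_i/L^2.\tag{6}$$

*Up to a relative error $O(L^{-1/2})$ in $L^2(0,\infty)$,*

$$\Delta(t)\simeq\frac{\eta}{2L}\sum_a\frac{A_a}{w_i-w_a}\,K_0(\omega_a'\eta t)\,e^{-i\omega_a^*t}.\tag{7}$$

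*Here $K_0$ is the modified Bessel function, and at $\epsilon_*$*

$$\eta=\frac{\alpha k\,\Delta_i}{R_i-\lambda},\qquad A_\pm=\mp\frac s2(1\mp\cos\delta),\qquad A_0=-c\sin\delta.$$

*The pair weight $\int\chi\,\mathrm{tr}B^\dagger B\,d\epsilon$ stays within a factor $1+O(1/L)$ of its initial value at all times.*

*(b) Amplification. If $w_->w_i$ and $J_<<0$, put $\nu=w_i/w_-<1$. For each $\sigma>0$, with $E_b$ small depending on $\sigma$,*

$$\int_0^{t_1}|\Delta(t)|^2dt\ge\Delta_i^{\nu+3\sigma},\qquad t_1=\Delta_i^{-\nu-\sigma}.\tag{8}$$

*In particular, $|\Delta(t)|$ reaches $\Delta_i^{\nu+2\sigma}$, which is much larger than $\Delta_i$ for small $\sigma$.*

The criterion is simplest when also $h_f>E_F-\lambda$. Then $\omega_-^*<2h_f$, the upper band does not contribute to $J_<$, and $J_<$ has the sign of $-\cos\delta$. Put $R_{i,f}=(h_{i,f}^2+4\lambda E_F)^{1/2}$. Case (b) then occurs exactly when

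$$(R_iR_f+h_ih_f+4\lambda E_F)(R_i-\lambda)>2R_f^2(R_f-\lambda)\quad\text{and}\quad h_ih_f>-4\lambda E_F.\tag{9}$$

For $h_i>0$, this reduces to $h_f<h_i$. For field reversal, the overdamped phase contains the region $|h_i|h_f>4\lambda E_F$, even where the quench lowers $|h|$.

For the value $\alpha k_F=1.2E_F$ used in Ref. [6], Eq. (9) applies to $|h_i|>0.28E_F$ and $h_f>0.72E_F$. The quench $(h_i,h_f)=(0.3,2.4)E_F$ falls in case (a). The quench $(2.1,0.9)E_F$ falls in case (b), with $\nu\approx0.45$. Ref. [6] found these two quenches to be overdamped and undamped, respectively, at $E_b=0.2E_F$.

**Decay law.** Equation (7) falls off exponentially on the scale $1/\Delta_i$, which accounts for the behavior seen in simulations. This cannot continue indefinitely.

**Theorem 2.** *Let $E_b>0$ and $h_f\neq0$ be arbitrary, and let $h_i^2\ne\mu^2+\Delta_i^2$. Then no bound $|\Delta(t)|\le Ce^{-\kappa t}$ with $\kappa>0$ holds for all $t\geq0$.*

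The obstruction comes from the three pair thresholds at $k=0$, and not from the cutoff.

## Discussion

Theorem 1 establishes the overdamped phase of Ref. [6], including its surviving condensate, for all times. It replaces a numerical boundary by Eq. (9). A large weight $w_a>w_i$ produces a Cooper resonance, but the resonance grows only if the spectral density changes sign across it. This can happen only in the lower band. In the other two channels, decay into empty lower-band states always damps the resonance.

Equation (7) is the three-channel counterpart of the free dephasing law of the BCS model [2]. Theorem 2 corrects the exponential law of Ref. [6] at long times. Threshold obstructions to exponential decay go back to Khalfin [13], and power-law vanishing of the gap is known in integrable models [4]. Our proof needs neither integrability nor a small parameter.

Several questions remain open. Theorem 1 does not cover strong coupling, nontopological initial states or $h_f\le\lambda$. In case (b) we prove amplification but do not determine the final state. Equation (6) and Theorem 2 bound the tail without fixing its exponent. Finally, the boundary and the profile do not involve the cutoff, but our error constants do, and we have not removed it.

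## Methods

Below, $C$ and $c_0$ are positive constants. In the proof of Theorem 1 they are independent of $E_b$ and of time, and $o(1)$ refers to $E_b\to0$. The norm $\|\cdot\|$ is that of $L^2$, in $\epsilon\in[0,\Lambda]$, in time or in frequency.

**Equations of motion.** In the eigenbasis of the final $H$, the matrix $\sigma_x$ becomes $s\sigma_z+c\sigma_x$. Write

$$P=\begin{pmatrix}p_+&sve^{-2iRt}\\ s\bar ve^{2iRt}&p_-\end{pmatrix},\qquad B=\begin{pmatrix}su_+e^{-i\omega_+t}&u_0e^{-i\omega_0t}\\ u_0e^{-i\omega_0t}&-su_-e^{-i\omega_-t}\end{pmatrix}.$$

With $\phi_a=\Delta(t)e^{i\omega_at}$, Eq. (1) becomes

$$\begin{aligned}
\dot u_+&=2i(p_+\phi_++cv\phi_0),\qquad \dot u_-=2i(p_-\phi_--c\bar v\phi_0),\\
\dot u_0&=i[c(p_++p_-)\phi_0+s^2(\bar v\phi_+-v\phi_-)],\\
\dot p_\pm&=2\,\mathrm{Im}(s^2\bar u_\pm\phi_\pm+c\bar u_0\phi_0),\\
i\dot v&=\bar u_0\phi_+-c\bar u_-\phi_0-cu_+\bar\phi_0+u_0\bar\phi_-.
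\end{aligned}\tag{10}$$

Collect these variables and their conjugates in a vector $y$. Then $\dot y=\mathcal Ay$, where $\mathcal A$ is a linear combination of the $\phi_a$ and $\bar\phi_a$ with matrix coefficients analytic in $\epsilon$.

The gap equation is

$$G\Delta=\sum_a\int d_au_ae^{-i\omega_at}d\epsilon,\qquad d_\pm=\chi s^2/4,\quad d_0=\chi c/2.\tag{11}$$

Together with Eq. (10), it shows that the particle number is conserved. Since $\mathcal P^2=1$, both $\Delta$ and $\dot\Delta$ are bounded, and the solution is global.

Equation (10) gives $d_a\dot u_a=i\sum_bF_{ab}\phi_b$. The matrix $F$ is Hermitian, with $F_{+-}=0$ and

$$F_{\pm\pm}=\tfrac12\chi s^2p_\pm,\qquad F_{00}=\tfrac12\chi c^2(p_++p_-),\qquad F_{+0}=-F_{0-}=\tfrac12\chi s^2cv.$$

Integrating in time yields the exact equation

$$G\Delta=S+K[F]\Delta,\qquad K[F]f(t)=i\sum_{a,b}\int_0^td\tau\int d\epsilon\,F_{ab}(\epsilon,\tau)e^{-i\omega_at+i\omega_b\tau}f(\tau).\tag{12}$$

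The source is $S=\sum_aS_a$, with $S_a(t)=\int d_au_a(\epsilon,0)e^{-i\omega_at}d\epsilon$.

**Initial state.** Let $\xi=\epsilon-\mu$ and $Q=\xi+h_i\sigma_z+(\alpha k+i\Delta_i)\sigma_x$. In the spin basis, $P(0)$ and $B(0)$ are the entrywise real and imaginary parts of the unitary polar factor $U$ of $Q$. Put $e^{i\vartheta}=\det Q/|\det Q|$. For a $2\times2$ matrix, $U$ is proportional to $Q+e^{i\vartheta}\mathrm{adj}\,Q^\dagger$, so

$$U=\frac{(1+e^{i\vartheta})(\xi+i\Delta_i\sigma_x)+(1-e^{i\vartheta})(h_i\sigma_z+\alpha k\sigma_x)}{[2(\xi^2+R_i^2+\Delta_i^2)+2|\det Q|]^{1/2}},\tag{13}$$

$$\det Q=\xi^2-R_i^2+\Delta_i^2-2i\alpha k\Delta_i.$$

Away from the critical field, $\det Q$ never vanishes. The entries of $P$ and $B$ that are odd in $k$ are exactly those from which we factored out $s$. Hence $y(\epsilon,0)$ is analytic in $\epsilon$ on $[0,\Lambda]$.

Now assume the hypotheses of Theorem 1. Equation (2) gives $\Delta_i\le C/G\to0$, so $\mu$ tends to its noninteracting value $2E_F-R_i(2E_F)$. The condition $|h_i|>|E_F-\lambda|$ says that this value lies in $(-|h_i|,|h_i|)$. Therefore $\mathrm{Re}\det Q=(\epsilon-\epsilon_*)(\epsilon+\epsilon_1)$ with $\epsilon_1\ge c_0$, which defines $\epsilon_*$ precisely. With $x=\epsilon-\epsilon_*$,

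$$e^{i\vartheta}=\frac{x-i\tilde\eta}{\sqrt{x^2+\tilde\eta^2}},\qquad \tilde\eta=\frac{2\alpha k\Delta_i}{\epsilon+\epsilon_1},\qquad \tilde\eta(\epsilon_*)=\eta\,[1+O(\Delta_i^2)].$$

The denominator in Eq. (13) is uniformly Lipschitz and bounded below. Put $r=|x|+\Delta_i$ and $\ell=\eta/\sqrt{x^2+\eta^2}$. At $t=0$, Eq. (13) shows that $y$ is bounded and that

$$\begin{gathered}|u_a|\le C\Delta_i/r,\qquad |u_a'|\le C\Delta_i/r^2,\qquad d_au_a=\tfrac14A_a\ell+O(\Delta_i),\\ |p_\pm-p_\pm^n|\le C\Delta_i^2/r^2,\qquad |p_\pm'|+|v'|\le C(1+\Delta_i^2/r^3).\end{gathered}\tag{14}$$

The third relation holds because $B$ equals $-\ell$ times the projector on the initial lower band at $\epsilon_*$, up to $O(\Delta_i)$. Since $\sum_aA_a=s_i$, Eq. (11) at $t=0$ gives Eq. (3). We also obtain, for $F^0=F(\cdot,0)$,

$$\|y'(0)\|+\|F^{0\prime}\|\le C\Delta_i^{-1/2},\qquad \|F^{0\prime}\|_{L^1}\le C.$$

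The topology enters at $\epsilon=0$. There $U=\pm\sigma_z$, so $u_0=p_++p_-=0$. These two variables obey a closed homogeneous system in Eq. (10). Thus $F$ and $d_au_a$ vanish at $\epsilon=0$ at all times, and integrations by parts in $\epsilon$ have no boundary terms.

**Absence of exponential decay.** To prove Theorem 2, suppose that $|\Delta|\le Ce^{-\kappa t}$. On a small complex neighborhood of $[0,\Lambda]$ we then have $|\mathcal A|\le Ce^{-\kappa t/2}$. Hence $y$ converges exponentially to a limit $y^\infty$ that is analytic in $\epsilon$. By Eq. (11),

$$\sum_a\int d_au_a^\infty e^{-i\omega_at}d\epsilon=O(e^{-\kappa t/2}).$$

We apply the stationary phase expansion [14]. Each endpoint or stationary point contributes $e^{-i\omega t}$, with $\omega$ the frequency at that point, times an asymptotic series in negative powers of $t$. The series of an endpoint is nonzero if the amplitude vanishes there only to finite order. The smooth cutoff contributes nothing.

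The endpoints at $\epsilon=0$ have frequencies $-2h_f$, $0$ and $2h_f$. The only possible interior stationary point is the minimum of $\omega_-$, whose frequency is below $-2h_f$. Terms with distinct frequencies cannot cancel. Each $u_a^\infty$ therefore vanishes to infinite order at $\epsilon=0$, and by analyticity it vanishes identically.

The identity $P^2+BB^\dagger=1$ now forces $p_+^\infty+p_-^\infty\in\{-2,0,2\}$. By continuity, this value is independent of $\epsilon$. Number conservation then requires $2E_F$ to equal $0$, $\int\chi$ or $2\int\chi$. This contradicts $0<2E_F<\int\chi$. ∎

**Linear operator.** From here on $h_f>\lambda$. Let $\hat f(z)=\int_0^\infty e^{izt}f(t)\,dt$. We split $G-K[F^0]=D-V$ into its diagonal and off-diagonal parts. The first is multiplication by

$$D(z)=G-\int\frac{J(\omega)\,d\omega}{\omega-z},\qquad J(\omega)=\sum_a\frac{F^0_{aa}}{\omega_a'}\bigg|_{\omega_a=\omega}.$$

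The second is a sum, over $|a-b|=1$, of the operators

$$\hat f\mapsto\int\frac{\psi(\epsilon)\,\hat f(z-\beta(\epsilon))}{\omega_a(\epsilon)-z}\,d\epsilon,\qquad \beta=\omega_a-\omega_b=\pm2R,\tag{15}$$

with $\psi=F^0_{ab}$. These shift the frequency and describe echoes of the interband coherence.

**Lemma 1.** *Let $\psi$ vanish at $0$ and $\Lambda$. On any line $\mathrm{Im}\,z=\gamma\ge0$, the operator (15) has norm at most*

$$C\min\{(\|\psi\|\|\psi'\|)^{1/2},\ \|\psi'\|_{L^1}\}.$$

*The first bound also holds for $a=b$.*

*Proof.* For $a=b$, the operator is convolution with $q(t)=i\int\psi e^{-i\omega_at}d\epsilon$. We have $\|q\|_{L^1}\le C(\|q\|\|tq\|)^{1/2}$, and Plancherel's theorem gives the claim.

For $a\ne b$, the operator at $\gamma>0$ is a Poisson average of translates of the operator at $\gamma=0$, so we take $\gamma=0$. Extend $\psi$ by zero. Extend $R$ smoothly to the real line, linear at infinity, with $c_0\le R'\le1-c_0$. In terms of the output frequency $\omega$ and the input frequency $\zeta=\omega-\beta(\epsilon)$, the kernel is

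$$\frac{\psi(\epsilon)}{|\beta'(\epsilon)|\,(\omega_a(\epsilon)-\omega-i0)}.\tag{16}$$

Write $\omega=\omega_a(e_1)$ and $\zeta=\omega_b(e_2)$. Since $\omega_a(\epsilon)-\omega=\omega_b(\epsilon)-\zeta$, the distances $|\epsilon-e_1|$ and $|\epsilon-e_2|$ are comparable. Split $\psi(\epsilon)$ into $\psi(e_1)$ and $\psi(\epsilon)-\psi(e_1)$.

The second part has a kernel bounded by $C|\psi(\epsilon)-\psi(e_1)|/|\epsilon-e_1|$. Its Hilbert–Schmidt norm is at most $C\|\psi\|_{\dot H^{1/2}}\le C(\|\psi\|\|\psi'\|)^{1/2}$. This kernel is also bounded by

$$C\int\frac{|\psi'(e)|\,de}{|e_1-e|+|e_2-e|}.$$

Hilbert's inequality then gives the bound $C\|\psi'\|_{L^1}$.

In the first part, the denominator has a simple zero at $\zeta_1=\omega_b(e_1)$. The kernel is $\psi(e_1)$ times

$$\frac{\pm1}{\omega_a'(e_1)(\zeta-\zeta_1\pm i0)}+O\Big(\frac1{1+|\zeta-\zeta_1|}\Big).$$

The leading term is a Hilbert transform plus a delta function, followed by a bi-Lipschitz change of variable. The remainder is Hilbert–Schmidt because $e_1\in[0,\Lambda]$. This part therefore has norm at most $C\sup|\psi|$, which is dominated by both stated bounds. ∎

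In particular, $\|V\|\le C$. Next, Eq. (14) gives $|dJ/d\omega|\le C/\Delta_i$ and $\|J-J^n\|_{L^1}\le C\Delta_i$. In the principal value integral for $D$, the interval of width $\Delta_i$ around the pole contributes $O(1)$. Outside it, $J$ can be replaced by $J^n$ with an error $O(1)$. Since $J^n$ is Lipschitz apart from its three jumps, on the real axis

$$\mathrm{Re}\,D=w_iL-\sum_aw_a\ln_+\frac1{|\omega-\omega_a^*|+\Delta_i}+O(1),\qquad \mathrm{Im}\,D=-\pi J.\tag{17}$$

We also need a sign. For $\omega$ above $\omega_-^*$, up to and slightly beyond $\omega_+^*$, the lower band contributes $s^2/[4(1-\lambda/R)]$ to $J^n$. The upper band contributes at least $-s^2/[4(1+\lambda/R)]$, evaluated at a smaller $\epsilon$. Since $s$ increases with $\epsilon$ and $j_0\ge0$, we have $J^n\ge c_0$ in this range. By Eq. (13), $J$ interpolates between the one-sided limits of $J^n$ at each jump, up to $o(1)$.

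**Resonant windows.** Put $\nu_a=w_i/w_a$. Choose $\kappa>0$ so that $0$, $1$ and those $\nu_a$ below 1 differ from one another by more than $3\kappa$. For each $\nu_a<1$, define the *window*

$$\Delta_i^{\nu_a+\kappa}\le|\omega-\omega_a^*|\le\Delta_i^{\nu_a-\kappa}.$$

The *core* is the set where some $|\omega-\omega_a^*|<\Delta_i^{1-\kappa}$. By Eq. (17), $|D|\ge c_0L$ outside the windows.

**Lemma 2.** *On any line $\mathrm{Im}\,z=\gamma\geq0$, the block of $V$ between two windows, or between a window and the core, has norm $O(\Delta_i^{\kappa/2})$. For two windows, this remains true if the smaller one is filled in to an interval.*

*Proof.* The kernel is at most $C$ divided by the distance from $(\omega,\zeta)$ to the curve $\epsilon\mapsto(\omega_a(\epsilon),\omega_b(\epsilon))$. Because $R$ is strictly increasing, the only pair of jump frequencies on this curve is $(\omega_a^*,\omega_b^*)$. Near any other pair the kernel is bounded, and the sets have measure $O(\Delta_i^{2\kappa})$.

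Near $(\omega_a^*,\omega_b^*)$, one variable is within $r_1$ of its center and the other is at least $r_2$ from its own, with $r_1/r_2\le\Delta_i^\kappa$. The slope of the curve is bounded above and below. The squared Hilbert–Schmidt norm is therefore at most $Cr_1\int_{r_2}^\infty d\zeta/\zeta^2\le C\Delta_i^\kappa$. ∎

Let $\Pi$ project on the windows. Suppose that, on the line considered, $|D|\ge c_0$ on the windows and $|D|\ge c_0L$ elsewhere. For $\Phi=(D-qV)f$ with $0\le q\le1$, the two lemmas give

$$c_0L\|(1-\Pi)f\|\le\|\Phi\|+C\|f\|,\qquad c_0\|\Pi f\|\le\|\Pi\Phi\|+C\|(1-\Pi)f\|+o(1)\|\Pi f\|.$$

For small $E_b$, it follows that

$$\|f\|\le C\big(\|\Pi\Phi\|+\|\Phi\|/L\big),\qquad \|(1-\Pi)f\|\le C\|\Phi\|/L.\tag{18}$$

**Nonlinear terms.** Equation (12) reads

$$(D-V)\Delta=S+N,\qquad N=K[F-F^0]\Delta.$$

Minkowski's inequality and Plancherel's theorem give

$$\|K[F]f\|\le C\int|f(\tau)|\,\|F(\tau)\|\,d\tau.\tag{19}$$

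Put $\tilde F_{ab}=F_{ab}\,\omega_b'/\omega_a'$. Integration by parts in $\epsilon$ gives

$$tK[F]f=K[\tilde F](tf)+\mathcal E[F]f,\qquad \|\mathcal E[F]f\|\le C\int|f(\tau)|\,\|F'(\tau)\|\,d\tau.\tag{20}$$

Work on an interval $[0,t_1]$ with $\|\Delta\|_{L^1}\le1$. Then $y$ is bounded by Gronwall's inequality. For fixed $t$, put $W(\tau)=\int_\tau^t\mathcal A$. Plancherel's theorem gives $\|W(\tau)\|\le C\|\Delta\|_{L^2(\tau,t)}$, and

$$y(t)-y(\tau)=W(\tau)y(\tau)+\int_\tau^tW\mathcal Ay.\tag{21}$$

Hence

$$\|y(t)-y(\tau)\|\le C\|\Delta\|_{L^2(\tau,t)}.\tag{22}$$

Now define

$$X=\Delta_i^{-1/2}\|\Delta\|,\qquad Y=\Delta_i^{1/2}\|t\Delta\|,\qquad \rho=X+Y,$$

and suppose that $\rho$ is small. Then $\|\Delta\|_{L^1}\le C\sqrt{XY}$ and $\|t^{1/2}\Delta\|\le\rho$. Also $\sup|W|\le C\rho$ and $\|W'\|\le C\rho\Delta_i^{-1/2}$.

Differentiate Eq. (21) in $\epsilon$, with $\tau=0$. By the Cauchy–Schwarz inequality, the term containing $\mathcal A'$ is at most

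$$C\int\|\Delta\|_{L^2(\tau,t)}(1+\tau)|\Delta(\tau)|\,d\tau\le C\|t^{1/2}\Delta\|\,\|(1+t)\Delta\|\le C\rho^2\Delta_i^{-1/2}.$$

The terms containing $W'$ or $y'(0)$ are $O(\rho\Delta_i^{-1/2})$. The remaining term is at most $C\rho^2\sup_t\|y'\|$ and can be absorbed. Thus

$$\|y'(t)-y'(0)\|\le C\rho\Delta_i^{-1/2}.\tag{23}$$

Split $F(\tau)-F^0=[F(t_1)-F^0]+[F(\tau)-F(t_1)]$. The first part is independent of $\tau$. By Lemma 1 and Eqs. (22) and (23), its operator $K$ has norm $O(\rho)$. By Eqs. (19) and (22), the operator of the second part has norm at most $C\|t^{1/2}\Delta\|\le C\rho$. The same bounds hold with tildes. Equations (20) and (23) then give

$$\|N\|\le C\rho^2\Delta_i^{1/2},\qquad \|tN\|\le C\rho^2\Delta_i^{-1/2}.\tag{24}$$

**Overdamped phase.** We prove Theorem 1(a). By Eq. (17), $\mathrm{Re}\,D\le0$ is possible only within $o(1)$ of a jump with $w_a>w_i$. There $J\ge c_0$. For $a=0,+$ this follows from the sign established above, and for $a=-$ it follows from the hypothesis $J_<>0$.

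So $|D|\ge c_0$ on the real axis, and $D$ never crosses the negative real axis. By the argument principle, it has no zero in the upper half plane. Hence $D$ is invertible on $L^2(0,\infty)$. Equation (18) and continuity in $q$ show that $D-V$ is invertible too. The inverse is causal, because a Volterra equation with bounded kernel has a unique solution. We may therefore apply Eq. (18) on $[0,t_1]$, extending $N$ by zero. The same holds for $D-\tilde V$, which is built from $\tilde F^0$.

By Eq. (14), $\|S_a\|\le C\Delta_i^{1/2}$ and $\|tS_a\|\le C\Delta_i^{-1/2}$. Their transforms are Cauchy integrals of densities bounded by $C\Delta_i/r$ and $C\Delta_i/r^2$. For $r_0\ge\Delta_i$, split each density at distance $r_0/2$ from $\omega_a^*$. Use its $L^1$ norm inside and its $L^2$ norm outside. On the set $|\omega-\omega_a^*|>r_0$, this gives

$$\|\hat S_a\|\le C\Delta_iL\,r_0^{-1/2},\qquad \|\widehat{tS_a}\|\le Cr_0^{-1/2}.\tag{25}$$

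With $r_0=\Delta_i^{1-\kappa}$, both sources are smaller by a power of $\Delta_i$ outside the core, and so on the windows.

Apply Eq. (18) to the two equations

$$(D-V)\Delta=S+N,\qquad (D-\tilde V)(t\Delta)=tS+tN+\mathcal E[F^0]\Delta.$$

The last term has norm at most $C\Delta_i^{-1/2}\sqrt{XY}$. We obtain

$$X\le C(L^{-1}+\rho^2),\qquad Y\le C(L^{-1}+\rho^2+\sqrt{XY}).$$

Hence $\rho\le C(L^{-1}+\rho^2)$. Since $\rho$ is continuous in $t_1$ and vanishes at $t_1=0$, we have $\rho\le C/L$ for all $t_1$. This proves Eq. (6).

A square-integrable function with bounded derivative tends to zero, so $\Delta(t)\to0$. The claim about the pair weight follows from Eq. (22), because its initial value is of order $\Delta_i$.

For the profile, put $f_0=\sum_aS_a/[(w_i-w_a)L]$. Then $(D-V)f_0-S$ has transform

$$\sum_a\Big[\frac{D}{(w_i-w_a)L}-1\Big]\hat S_a-V\hat f_0.$$

The bracket is bounded, and it is $O(\ln L/L)$ for $|\omega-\omega_a^*|\le L^3\Delta_i$. By Eq. (25), this residual has norm $O(\Delta_i^{1/2}L^{-1/2})$. On the windows it is smaller by a power of $\Delta_i$, by Eq. (25) and Lemma 2. Equations (18) and (24) therefore give

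$$\|\Delta-f_0\|\le C\Delta_i^{1/2}L^{-3/2}.$$

Finally, we use Eq. (14) and linearize $\omega_a$ at $\epsilon_*$. With an $L^2$ error $O(\Delta_i)$,

$$S_a(t)\simeq\tfrac12A_a\eta\,K_0(\omega_a'\eta t)\,e^{-i\omega_a^*t}.$$

The three terms are asymptotically orthogonal and $A_-\ne0$, so $\|f_0\|$ is of order $\Delta_i^{1/2}/L$. This proves Eq. (7). ∎

**Amplified phase.** We prove Theorem 1(b). For $\mathrm{Im}\,z\gg\Delta_i$, replacing $J$ by $J^n$ changes $D(z)$ by $O(\Delta_i/\mathrm{Im}\,z)$. As $z\to\omega_-^*$ in this region,

$$D(z)=w_-\ln\frac{z-\omega_-^*}{x_0}+o(1),\qquad |x_0|\asymp\Delta_i^\nu,\qquad \arg x_0=\pi\Big(1+\frac{J_<}{w_-}\Big).\tag{26}$$

Since $J_<<0<J_<+w_-$, the point $z_0=\omega_-^*+x_0$ lies in the upper half plane.

Work on the line $\mathrm{Im}\,z=\gamma=\frac12\mathrm{Im}\,x_0$, and write $\|f\|_\gamma=\|e^{-\gamma t}f\|$. Keep the windows with $\nu_a<\nu$, and fill in the window at $\omega_-^*$. On this line, $\mathrm{Re}\,D$ obeys Eq. (17) with $\gamma$ in place of $\Delta_i$, so $|D|\ge c_0L$ outside these windows. On them $|D|\ge c_0$, by Eq. (26) for $a=-$ and by the positivity of $J^n$ for $a=0,+$. Thus Eq. (18) holds.

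Suppose that Eq. (8) fails. Let $f=\Delta$ on $[0,t_1]$ and $f=0$ afterwards. Then $\|f\|_{L^1}\le t_1^{1/2}\|f\|\le\Delta_i^\sigma$. Define $N_1=(D-V)f-S$. It equals $N$ on $[0,t_1]$ and is bounded afterwards. Equations (19) and (22) give

$$\|N_1\|_\gamma\le C\Delta_i^\sigma\|f\|_\gamma+C\gamma^{-1/2}e^{-\gamma t_1}.$$

The last term is smaller than any power of $\Delta_i$, since $\gamma t_1\asymp\Delta_i^{-\sigma}$. Also $|S(t)|\le C\Delta_iL$. With $M=\Delta_iL\gamma^{-1/2}$, Eq. (18) yields

$$\|f\|_\gamma\le CM,\qquad \|(1-\Pi)f\|_\gamma\le CM/L,\qquad \|N_1\|_\gamma=o(M).$$

Now evaluate the equation at $z_0$:

$$\hat S(z_0)=D(z_0)\hat f(z_0)-\widehat{Vf}(z_0)-\hat N_1(z_0).\tag{27}$$

Each transform on the right is a Cauchy integral along the line, against a kernel of norm $O(\gamma^{-1/2})$. The first term is $o(M\gamma^{-1/2})$ because $D(z_0)=o(1)$. The third term obeys the same bound.

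For the second term, Lemmas 1 and 2 give $\|\Pi Vf\|_\gamma=o(M)$. Off the windows, $\|Vf\|_\gamma\le CM$, and the Cauchy kernel has norm $o(\gamma^{-1/2})$ there. The right side of Eq. (27) is therefore $o(\Delta_iL/\gamma)$.

The left side can be computed from Eq. (14). The region $|x|\le|x_0|$ of the lower band dominates, and

$$\hat S(z_0)=\frac{iA_-\eta\,(1-\nu)L}{2x_0}+O(\Delta_i/\gamma)+O(\Delta_iL).$$

This is of order $\Delta_iL/\gamma$, a contradiction. Equation (8) follows. ∎
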